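# Universally consistent estimation of the continuous quadratic variation of a semimartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jump-robust estimators of integrated volatility are known to be consistent for Itô semimartingales. Their target, the continuous part of the quadratic variation, is defined for every semimartingale, and we determine when it can be estimated in that generality. On a sampling grid, a path is commonly summarized by three series: its closes, highs and lows. We show that a collection of these series supports a universally consistent estimator if and only if it contains both the highs and the lows. In particular, no estimator based on sampled values alone is universally consistent. On the other hand, truncated realized covariance, with a threshold computed from the longest candlestick wick, is consistent for every multivariate semimartingale. It also retains the usual central limit theorem for Itô semimartingales with jump activity below one.

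**Keywords:** Candlestick data; high-frequency data; integrated volatility; non-Itô semimartingales; truncation.

## 1. Introduction

The quadratic variation of a semimartingale $X$ splits as
$$[X]_t=C_t+\sum_{s\le t}(\Delta X_s)^2,$$
where $C$ is the quadratic variation of the continuous martingale part. Separating these two terms is a basic task of high-frequency statistics. When $X$ is a log-price, they measure diffusive risk and jump risk. Their sum is estimated consistently by the realized variance, for every semimartingale.

The standard tool for isolating $C$ is the truncated realized variance of Mancini (2009),
$$\mathrm{TRV}_n(u)=\sum_{i=1}^n(\Delta_iX)^2\,\mathbf 1_{\{|\Delta_iX|\le u\}},$$
where the $\Delta_iX$ are the observed increments. Jacod (2008) proved its consistency, with power thresholds, for a broad class of *Itô* semimartingales, that is, those whose characteristics are absolutely continuous in time. Bipower variation (Barndorff-Nielsen and Shephard, 2004) and characteristic function methods (Jacod and Todorov, 2014) rely on the same assumption. So do the data-driven thresholds of Figueroa-López and Mancini (2019) and Boniece, Figueroa-López and Han (2023).

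Absolute continuity is not a consequence of the absence of arbitrage. It rules out jumps at scheduled times, as well as models run on a singular clock, such as those of Mandelbrot, Fisher and Calvet (1997). It also supplies the known scale $n^{-1/2}$ against which an increment is judged to be a jump, and Christensen, Oomen and Podolskij (2014) document that such judgments often mistake bursts of volatility for jumps. Aït-Sahalia and Jacod (2018) examine the role of the Itô assumption in inference, and test it when the jumps are absent or of finite activity.

For a general semimartingale, $C$ can be recovered from the whole path (see, e.g., Łochowski, 2017). It is also an iterated limit of $\mathrm{TRV}_n(u)$, with $n\to\infty$ first and $u\to0$ afterwards. Neither fact provides an estimator. To our knowledge, the following question has remained unanswered:

> Is there a single sequence of statistics, computed from discrete data, that converges to $C_1$ for every semimartingale?

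In this work we answer the question for the three series recorded in a price bar. With closes only, the answer is negative: an estimator that is consistent in elementary jump-diffusion models fails for a generic Gaussian martingale. It remains negative if the highs are added, or if the lows are added. Once both highs and lows are recorded it becomes positive, even if the closes are discarded.

Highs and lows have long been used to reduce variance (Parkinson, 1980; Garman and Klass, 1980). Jump-robust estimators built on them were developed by Klößner (2008), Christensen and Podolskij (2012) and Li, Nolte, Nolte and Yu (2025), the last using the *wicks* of the bars. These are the works closest to our positive results, and all of them assume a continuous martingale part of the form $\int\sigma\,dW$. The new point here is that the longest wick controls the increments of the continuous martingale part in every model. It can therefore replace $n^{-1/2}$ as the scale for truncation.

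Section 2 describes the data and the estimators, and Section 3 states the results. Appendix A contains their proofs, and Appendix B the supporting lemmas.

## 2. Framework and setting

Let $X$ be a càdlàg semimartingale indexed by $[0,1]$, on a filtered probability space satisfying the usual conditions. It is real-valued unless stated otherwise. We write $X^c$ for its continuous martingale part and $C=\langle X^c,X^c\rangle$.

For each $n$, the sampling times $0=t_0<\dots<t_n=1$ are deterministic, and their mesh tends to zero. The grid is *regular* if $t_i=i/n$. For a real càdlàg function $x$ and $I_i=[t_{i-1},t_i]$, set
$$H_i(x)=\sup_{I_i}x,\qquad L_i(x)=\inf_{I_i}x,\qquad \Delta_ix=x_{t_i}-x_{t_{i-1}},$$
$$R_i(x)=H_i(x)-L_i(x),\qquad w_i(x)=R_i(x)-|\Delta_ix|.$$
Thus $R_i$ is the range of the $i$th bar and $w_i\ge0$ is the total length of its two wicks. The argument is omitted when it is $X$.

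The three series under consideration are the *closes* $(X_{t_i})_{0\le i\le n}$, the *highs* $(H_i)$ and the *lows* $(L_i)$. An estimator based on some of these series is a sequence of Borel functions of them. We call it *universal* if it converges in probability to $C_1$ for every real semimartingale.

Our main estimator is computed in three steps.

1. Find the longest wick $w_n^*=\max_iw_i$ and the overall range $\bar R=\max_iH_i-\min_iL_i$.
2. Set
$$u_n=w_n^*\log(\bar R/w_n^*),\tag{2.1}$$
with $u_n=0$ if $w_n^*=0$.
3. Form the truncated increments $\widehat\Delta_i=\Delta_iX\,\mathbf 1_{\{|\Delta_iX|\le u_n\}}$. If $X$ is $d$-dimensional, do this separately for each coordinate $X^k$, using its own bars. Then put
$$\widehat C^{jk}_{n,t}=\sum_{i:\,t_i\le t}\widehat\Delta_i^j\,\widehat\Delta_i^k.\tag{2.2}$$

The matrix (2.2) is positive semidefinite. It is equivariant under rescaling of each coordinate, and its value at $t=1$ does not use the sampling times.

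The next assumption is needed only for the central limit theorem.

**Assumption 2.1.** The grid is regular, and the $d$-dimensional process $X$ has the form
$$X=X'+J,\qquad X'_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad J_t=\sum_{s\le t}\Delta X_s,$$
where:

(i) $W$ is a Brownian motion, $b$ and $\sigma$ are predictable and locally bounded, and $C_1^{kk}>0$ a.s. for every $k$;

(ii) the jump measure has compensator $F_t(dx)\,dt$, and $\int(\|x\|^r\wedge1)F_t(dx)$ is locally bounded for some $r\in(0,1)$.

We use the following notation:

- $\xrightarrow{P}$ stands for convergence in probability;
- "w.h.p." means with probability tending to one;
- $\mathrm{TV}(A)$ is the total variation of $A$ on $[0,1]$;
- $\mathcal D=\{2^j:j\in\mathbb Z\}$.

## 3. Main results

The answer to the question of the introduction is as follows.

**Theorem 3.1.** *On the regular grid, a universal estimator based on a given collection of the three series exists if and only if the collection contains both the highs and the lows.*

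Necessity follows from Theorem 3.2(ii), and sufficiency from Theorem 3.8.

### 3.1. Data that do not suffice

Let $\mathcal A$ be the complete metric space of continuous nondecreasing functions $A$ on $[0,1]$ with $A_0=0$, under the uniform distance. Let $W$ and $B$ be independent Brownian motions.

**Theorem 3.2.**

(i) *Let $\widehat T_n$ be based on the closes. Suppose that $\widehat T_n\xrightarrow{P}1$ whenever $X$ is the sum of $W$ and an independent compound Poisson process with bounded deterministic intensity function and i.i.d. centered Gaussian jumps. Then, for every $A$ in a dense $G_\delta$ subset of $\mathcal A$, the continuous Gaussian martingale $X_t=W_t+B_{A_t}$ has $C_1>1$, while $\widehat T_n\xrightarrow{P}1$ along a subsequence.*

(ii) *Let the grid be regular, and let $\widehat T_n$ be based on the closes and the highs. Suppose that $\widehat T_n\xrightarrow{P}0$ for every Itô martingale of finite variation with finitely many jumps. Then there is a continuous martingale with $C_1=1$ for which $\widehat T_n\to0$ a.s. along a subsequence. The same holds with lows in place of highs.*

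**Remark 3.3.** These statements concern consistency under one fixed law, with no uniformity required. Part (i) covers every tuning rule for $\mathrm{TRV}_n$ that is computed from the closes and works in the stated jump-diffusion models. The counterexamples are martingales, so excluding arbitrage does not help.

### 3.2. Wick-based thresholding

Call a sequence of nonnegative random variables $u_n$ *admissible* for $X$ if
$$u_n\xrightarrow{P}0\qquad\text{and}\qquad P(w_n^*>\eta u_n)\to0\ \text{ for every }\eta>0.\tag{3.1}$$
Such a threshold may depend on the entire sample.

**Theorem 3.4.** *Let $X$ be any $d$-dimensional semimartingale.*

(i) *The threshold (2.1) is admissible for each coordinate. With these or any other admissible thresholds,*
$$\sum_{i=1}^n\big\|\widehat\Delta_i-\Delta_iX^c\big\|^2\xrightarrow{P}0\qquad\text{and}\qquad\sup_{t\le1}\big\|\widehat C_{n,t}-C_t\big\|\xrightarrow{P}0.$$

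(ii) *Under Assumption 2.1, with the thresholds (2.1), $\sqrt n(\widehat C_{n,1}-C_1)$ converges stably in law to a conditionally centered Gaussian matrix. With $c=\sigma\sigma^\top$, the conditional covariance of its $(j,k)$ and $(l,m)$ entries is*
$$\int_0^1\big(c_s^{jl}c_s^{km}+c_s^{jm}c_s^{kl}\big)\,ds.$$

The limit in (ii) is that of the realized covariance of the unobserved process $X'$. Universal consistency thus costs nothing, to first order, relative to ordinary truncation.

One might hope to replace the logarithm in (2.1) by a large constant. This is not possible.

**Proposition 3.5.** *Let the grid be regular. For every $\kappa>0$ there are a constant $c<1$ and a continuous martingale with $C_1=1$ such that $P(\mathrm{TRV}_n(\kappa w_n^*)>c)\to0$ along a subsequence.*

In dimension one there is also a universal estimator that uses no threshold. Define
$$q_i(x)=(H_i(x)-x_{t_i})^2+(x_{t_i}-L_i(x))^2-(\Delta_ix)^2,\qquad Q_n=\sum_{i=1}^nq_i(X).$$

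**Proposition 3.6.** *For every semimartingale, $Q_n\xrightarrow{P}C_1$.*

**Remark 3.7.** The statistic $Q_n$ belongs to the family of quadratic functions of increments, highs and lows studied by Klößner (2008). What is new is that this member of the family is consistent without any assumption on the characteristics.

### 3.3. Highs and lows alone

Without the closes, neither the wicks nor the increments are observed. We replace them as follows, for $n\ge3$.

1. Put $Z_1=H_1$. For $1<i<n$, let $Z_i$ be whichever of $H_i$ and $L_i$ is farther from $H_{i-1}$, choosing $H_i$ in a tie.
2. With $K_i=[L_i,H_i]\cap[L_{i+1},H_{i+1}]$, set
$$e_n=\max_{1\le i<n}\ \max_{z\in K_i}|Z_i-z|,\qquad \widetilde w_n=2e_n+\max_{1<i<n}\big|R_i-|Z_i-Z_{i-1}|\big|.$$
Let $v_n$ be the least element of $\mathcal D$ that is at least $\widetilde w_n^{1/2}+1/n$.
3. Put $i_0=1$. Let $i_m$ be the first index $i\in(i_{m-1},n)$ with $|Z_i-Z_{i_{m-1}}|>v_n$, for as long as one exists. Define
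$$\check C_n=\sum_{m\ge1}(Z_{i_m}-Z_{i_{m-1}})^2-\sum_{1<i<n}(Z_i-Z_{i-1})^2\,\mathbf 1_{\{|Z_i-Z_{i-1}|>v_n\}}.\tag{3.2}$$

**Theorem 3.8.** *For every semimartingale, $\check C_n\xrightarrow{P}C_1$.*

**Remark 3.9.** Throughout, highs and lows are the exact extremes of the path. Microstructure noise is not treated, and no claim is made about finite-sample performance.

## Appendix A: Proofs

For a real semimartingale $X$, write $M=X^c$, $Y=X-M$ and $\Sigma_n=\sum_iR_i(M)^2$. Lemma B.2 gives $\Sigma_n=O_P(1)$, and continuity gives $\max_iR_i(M)\to0$. We repeatedly use the elementary bounds
$$|R_i(x+y)-R_i(x)|\le R_i(y),\qquad|w_i(x+y)-w_i(x)|\le2R_i(y).\tag{A.1}$$

We begin with the result on which Theorems 3.4 and 3.8 rest. It places no condition on the first and last bars.

**Proposition A.1.** *Let $u_n\ge0$ be random, with $u_n\xrightarrow{P}0$ and $P(\max_{1<i<n}w_i>\eta u_n)\to0$ for every $\eta>0$. Then*
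$$\sum_{i=1}^n\big(\Delta_iX\,\mathbf 1_{\{|\Delta_iX|\le u_n\}}-\Delta_iM\big)^2\xrightarrow{P}0.$$

*Proof.* Put $\epsilon_n=u_n+\max_iR_i(M)$ and $\rho_i=R_i(Y)\wedge\epsilon_n$. By Lemma B.2, $\sum_i\rho_i^2\xrightarrow{P}0$. Since $w_i(M)\le\epsilon_n$, (A.1) yields
$$w_i(M)\le w_i(X)+2\rho_i.\tag{A.2}$$
On the event $\{\max_{1<i<n}w_i(X)\le\eta u_n\}$, we therefore have
$$\sum_iR_i(M)w_i(M)\mathbf 1_{\{R_i(M)>u_n/8\}}\le2\epsilon_n^2+8\eta\Sigma_n+2\Big(\Sigma_n\sum_i\rho_i^2\Big)^{1/2},$$
where the first term accounts for $i=1$ and $i=n$. As $\eta$ is arbitrary, the left side tends to zero in probability. Lemma B.3, applied at level $u_n/8$, gives
$$\sum_i(\Delta_iM)^2\mathbf 1_{\{|\Delta_iM|>u_n/2\}}\xrightarrow{P}0.\tag{A.3}$$

Let $d_i=\Delta_iX\,\mathbf 1_{\{|\Delta_iX|\le u_n\}}-\Delta_iM$. There are three cases.

- If $|\Delta_iX|\le u_n$, then $|d_i|=|\Delta_iY|\le\epsilon_n$, so $|d_i|\le\rho_i$.
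- If $|\Delta_iX|>u_n$ and $|\Delta_iM|\le u_n/2$, then $|d_i|=|\Delta_iM|\le|\Delta_iY|$, so again $|d_i|\le\rho_i$.
- Otherwise $d_i^2$ is one of the terms in (A.3).

Summing over $i$ proves the claim. ∎

**Proof of Theorem 3.2.** (i) We use a category argument, a device that goes back in this context to Breiman, Le Cam and Schwartz (1964). For a deterministic nondecreasing function $a$ with $a_0=0$, let
$$\gamma_n(a)=E\big[|\widehat T_n-1|\wedge1\big],\qquad\text{computed for }X_t=W_t+B_{a_t}.$$
The increments of this process are independent centered Gaussians with variances $t_i-t_{i-1}+\Delta_ia>0$. By Scheffé's lemma, $\gamma_n(a)$ is a continuous function of $(a_{t_1},\dots,a_{t_n})$. Hence
$$G_k=\bigcup_{n\ge k}\{A\in\mathcal A:\gamma_n(A)<1/k\}$$
is open.

To show that $G_k$ is dense, fix a piecewise linear $A\in\mathcal A$ and $\delta>0$. Let $N$ be a Poisson process with intensity $\lambda A'_t$, independent of $(W,B)$. By Doob's inequality,
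$$P(\|N/\lambda-A\|_\infty\ge\delta)\le A_1/(\lambda\delta^2).$$
Fix $\lambda$ so that this is at most $1/2$.

The process $W+B_{N/\lambda}$ is of the type in the hypothesis, with jumps of variance $1/\lambda$. Conditioning on $N$ gives $E\gamma_n(N/\lambda)\to0$. For every large $n$, some realization $a$ of $N/\lambda$ therefore satisfies both $\|a-A\|_\infty<\delta$ and $\gamma_n(a)<1/k$.

Let $a^{(n)}$ and $A^{(n)}$ be the linear interpolations of $a$ and $A$ on the grid. Then $\gamma_n(a^{(n)})=\gamma_n(a)$, so $a^{(n)}\in G_k$ when $n\ge k$. Moreover,
$$\|a^{(n)}-A\|_\infty\le\delta+\|A^{(n)}-A\|_\infty<2\delta$$
for large $n$. Thus $G_k$ is dense.

By Baire's theorem, $\bigcap_kG_k\setminus\{0\}$ is a dense $G_\delta$ set. Each of its elements satisfies $\liminf_n\gamma_n(A)=0$ and $C_1=1+A_1>1$.

(ii) We use the schedules introduced before Lemma B.4. Let $\mathcal P_k$ consist of the schedules for which $\widehat T_n$, evaluated on their closes and highs, satisfies $P(|\widehat T_n|>2^{-k})\le2^{-k}$. Here $n$ is the order of the schedule. By Lemma B.4 and the Borel–Cantelli lemma, it suffices to show that every schedule has a refinement in $\mathcal P_k$.

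Let $(\tau_i)$ be a schedule of order $m$. We run $B$ along its successive maxima; compare Rogers (1993). For $t\in[(i-1)/m,i/m)$, write $\alpha=\tau_{i-1}$ and $\beta=\tau_i$, and set
$$g(t)=\frac{t-(i-1)/m}{i/m-t},\qquad\theta_t=\inf\{s\ge\alpha:B_s-B_\alpha>g(t)\}\wedge\beta.$$
Put $\theta_1=1$. The $\theta_t$ are stopping times, right-continuous and nondecreasing in $t$, and $\theta_{i/m}=\tau_i$ a.s. By optional sampling, $U_t=B_{\theta_t}$ is a square-integrable martingale in the time-changed filtration.

Let $D=\max_{[\alpha,\beta]}B-B_\alpha$. On the $i$th cell,
$$U_t=B_\alpha+g(t)\quad\text{if }g(t)<D,\qquad U_t=B_\beta\quad\text{if }g(t)\ge D.$$
So $U$ rises smoothly, makes at most one downward jump, and then stays constant until the end of the cell. It has finite variation and at most $m$ jumps. Since $U$ is a martingale, the compensator of the sum of its absolute jumps equals its absolutely continuous increasing part. Hence $U$ is an Itô semimartingale, and $\widehat T_n(U)\xrightarrow{P}0$ by hypothesis.

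For $s<t$ in the same closed cell, we claim that
$$\sup_{[s,t]}U=\max_{[\theta_s,\theta_t]}B.$$
Read $g$ as $\infty$ at the right endpoint of the cell. If $g(s)\ge D$, both sides equal $B_\beta$. If $g(s)<D$, both equal $B_\alpha+\min\{g(t),D\}$, because $B\le B_\alpha+g(s)$ on $[\alpha,\theta_s]$. This proves the claim.

Consequently, for every multiple $n$ of $m$, the refinement $(\theta_{j/n})_{j\le n}$ has the same closes and highs as $U$ on the regular grid of order $n$. It belongs to $\mathcal P_k$ when $n$ is large. The statement for lows follows by changing signs. ∎

**Proof of Theorem 3.4.** (i) Fix a coordinate. The variable $\bar R$ does not depend on $n$, and $w_n^*\to0$ on every path by Lemma B.1. On $\{\bar R>0\}$ it follows that $u_n\to0$, and that $w_n^*\le\eta u_n$ for all large $n$. On $\{\bar R=0\}$ both variables vanish. So (2.1) is admissible.

The first convergence is Proposition A.1, applied to each coordinate. By the Cauchy–Schwarz inequality, it implies that $\widehat C_{n,t}$ differs from the realized covariance of $X^c$ by $o_P(1)$, uniformly in $t$. The latter converges to $C$ uniformly in probability (Jacod and Shiryaev, 2003, Theorem I.4.47).

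(ii) The realized covariance of a continuous Itô semimartingale with locally bounded coefficients satisfies the stated limit theorem (Jacod and Protter, 2012, Theorem 5.4.2). We show that $\widehat C_{n,1}$ is within $o_P(n^{-1/2})$ of the realized covariance of $X'$. As in Boniece, Figueroa-López and Han (2023), we first check that the random threshold clears all continuous increments, and then bound the remainder by the size of the threshold.

Choose $\varpi<\varpi'<1/2$ with $\varpi(2-r)>1/2$; in particular $\varpi>1/4$. Put $y=n^{-\varpi'}$. Until the last step, we work with one coordinate.

*Step 1: an upper bound for $w_n^*$.* In this step we may assume, by stopping, that the locally bounded processes in Assumption 2.1 are bounded. The exponential inequality for continuous martingales gives
$$\max_iR_i(X')=O_P\big(\sqrt{\log n/n}\big).\tag{A.4}$$

Let $V_t=\sum_{s\le t}(|\Delta X_s|\wedge y)$. Since $|x|\wedge y\le y^{1-r}(|x|^r\wedge1)$, there is a constant $K$ such that every stopping time $\tau$ with values in $I_i$ satisfies
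$$P(V_{t_i}-V_\tau\ge y\mid\mathcal F_\tau)\le p:=Ky^{-r}/n.$$
Take $\tau_i=\inf\{t\ge t_{i-1}:V_t-V_{t_{i-1}}\ge y\}\wedge t_i$. The event $\{V_{t_i}-V_{\tau_i}\ge y\}$ is contained in $\{\tau_i<t_i\}\in\mathcal F_{\tau_i}$, which has probability at most $p$. The former event therefore has probability at most $p^2$, and $np^2=K^2n^{2r\varpi'-1}\to0$.

Hence, w.h.p. and for all $i$, the absolute jumps in $(t_{i-1},t_i]$ other than the one at $\tau_i$ sum to at most $2y$. A function with a single step has no wick. By (A.1) and (A.4),
$$w_n^*\le2\max_iR_i(X')+4y\le5y\quad\text{w.h.p.}\tag{A.5}$$

*Step 2: a lower bound for $w_n^*$.* Lemma B.3 at level $0$, together with (A.2), gives
$$\sum_i(\Delta_iM)^2\le16\sum_iR_i(M)w_i(M)+o_P(1)\le16\,w_n^*\sqrt{n\Sigma_n}+o_P(1).$$
The left side converges to $C_1>0$. Thus $\sqrt n\,w_n^*$ is bounded away from zero in probability.

Since $0<\bar R<\infty$, this bound and (A.5) show that $\frac15\log n\le\log(\bar R/w_n^*)\le2\log n$ w.h.p. Combining these estimates with (A.4), we obtain
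$$2\max_i|\Delta_iX'|\le u_n\le n^{-\varpi}\quad\text{w.h.p.}\tag{A.6}$$

*Step 3: comparison with $X'$.* Work on the event (A.6), and put $f_i=\widehat\Delta_i-\Delta_iX'$. If the $i$th increment is kept, then $f_i=\Delta_iJ$ and $|f_i|\le2n^{-\varpi}$. If it is discarded, then $|f_i|=|\Delta_iX'|\le u_n/2\le|\Delta_iJ|$. In both cases $|f_i|\le|\Delta_iJ|\wedge2n^{-\varpi}$. Therefore
$$\sum_i|f_i|\le(2n^{-\varpi})^{1-r}\sum_{s\le1}|\Delta X_s|^r,$$
and the last sum is finite a.s. For two coordinates $j$ and $k$, it follows that w.h.p.
$$\sum_i\big|\widehat\Delta_i^j\widehat\Delta_i^k-\Delta_iX'^j\Delta_iX'^k\big|\le n^{-\varpi}\sum_i\big(|f_i^j|+|f_i^k|\big)=O_P\big(n^{-\varpi(2-r)}\big).$$
This is $o_P(n^{-1/2})$, as required. ∎

**Proof of Proposition 3.5.** Let $\xi+1$ be a standard exponential variable. Put $c_0=E[\xi^2\mathbf 1_{\{|\xi|\le2\kappa\}}]<1$ and fix $c\in(c_0,1)$. By Lemma B.4, it suffices to show that every schedule has refinements whose bars make $P(\mathrm{TRV}_n(\kappa w_n^*)>c)$ arbitrarily small.

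Fix $\delta>0$ and a cell $[\alpha,\beta]$ of the given schedule. Let $s_0=\alpha$, and let $s_{j+1}$ be the first time after $s_j$ at which $B$ lies $\delta$ below its maximum since $s_j$. The pairs $(B_{s_{j+1}}-B_{s_j},\,s_{j+1}-s_j)$ are i.i.d. Their law is that of $(\delta\xi,\delta^2\zeta)$, where $\xi$ is as above and $E\zeta=1$ (Taylor, 1975).

With $\ell=\lceil2/\delta^2\rceil$, subdivide the cell at the times $s_j\wedge\beta$, $0<j<\ell$. Do this in every cell, and let $\delta\to0$. By the law of large numbers, $s_{\ell-1}\ge\beta$ in every cell w.h.p. On that event, $B$ never falls more than $\delta$ below its running maximum within any of the new bars. Every wick is then at most $2\delta$, so
$$\mathrm{TRV}_n(\kappa w_n^*)\le\mathrm{TRV}_n(2\kappa\delta).$$

In the cell $[\alpha,\beta]$, the number of completed bars is $\delta^{-2}(\beta-\alpha+o_P(1))$, and the incomplete bar contributes at most $4\kappa^2\delta^2$. By the functional law of large numbers, the cell contributes $c_0(\beta-\alpha)+o_P(1)$ to $\mathrm{TRV}_n(2\kappa\delta)$. Summing over the finitely many cells gives the limit $c_0<c$. ∎

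**Proof of Proposition 3.6.** Consider one bar of a path $x$. Let $z$, $h$ and $l$ be its close, high and low, measured from its opening value, so that $l\le0\le h$. Then
$$q_i(x)=(h-z)^2+(z-l)^2-z^2=(z-h-l)^2-2hl\ge0.$$
Since $(h-z)^2+(z-l)^2\le(h-l)^2$, we also have
$$q_i(x)\le R_i(x)^2-z^2\le2R_i(x)w_i(x).\tag{A.7}$$

For $x=M$, let $z_t,h_t,l_t$ be the running versions of these quantities within each bar. The measures $(h-z)\,dh$ and $(z-l)\,dl$ vanish, so Itô's formula gives
$$\sum_iq_i(M)=C_1+2\int_0^1(z_t-h_t-l_t)\,dM_t.$$
The integrand is bounded by $\max_iR_i(M)\to0$. Hence $\sum_iq_i(M)\xrightarrow{P}C_1$.

Now put $\epsilon_n=(w_n^*)^{1/2}+\max_iR_i(M)$ and $\rho_i=R_i(Y)\wedge\epsilon_n$. Each of $h-z$, $z-l$ and $z$ changes by at most $R_i(Y)$ when $M$ is replaced by $X$. Thus, if $R_i(Y)\le\epsilon_n$,
$$|q_i(X)-q_i(M)|\le3\rho_i\big(2R_i(M)+\rho_i\big).$$
If instead $R_i(Y)>\epsilon_n$, then (A.7) gives $q_i(M)\le\rho_i^2$ and
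$$q_i(X)\le4R_i(Y)\,w_n^*\le4R_i(Y)^2(w_n^*)^{1/2}.$$
By Lemmas B.1 and B.2, the sum of all these bounds tends to zero in probability. ∎

**Proof of Theorem 3.8.** *Step 1: the proxies are accurate.* Since $X_{t_i}\in K_i$, we have $|Z_i-X_{t_i}|\le e_n$ for $1\le i<n$. Fix a path and $\delta>0$, and take $n$ as large as Lemma B.1 requires.

If $R_i<\delta$, then $Z_i$ is within $\delta$ of every point of $K_i$. Otherwise $i>1$ and $R_{i-1},R_{i+1}<\delta$. In that case one of $H_i,L_i$, say $a$, is within $2\delta$ of $X_{t_{i-1}}$, and the other, say $b$, is within $2\delta$ of $X_{t_i}$. In particular $|a-H_{i-1}|\le3\delta$. Either $Z_i=b$, or $|b-H_{i-1}|\le3\delta$ and hence $R_i\le6\delta$. In both cases $|Z_i-X_{t_i}|\le6\delta$.

It follows that $e_n\le7\delta$, so $e_n\to0$. Moreover,
$$\max_{1<i<n}w_i\le\widetilde w_n\le w_n^*+4e_n.$$
Consequently
$$v_n\to0,\qquad2e_n\le v_n^2,\qquad\max_{1<i<n}w_i\le v_n^2.\tag{A.8}$$

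By (A.8), any difference $Z_i-Z_j$ exceeding $v_n$ in absolute value equals $(1+O(v_n))(X_{t_i}-X_{t_j})$, uniformly in $i$ and $j$. The two sums in (3.2) are therefore $(1+O(v_n))V_n$ and $(1+O(v_n))J_n$, where
$$V_n=\sum_{m\ge1}\big(X_{t_{i_m}}-X_{t_{i_{m-1}}}\big)^2,\qquad J_n=\sum_{1<i<n}(\Delta_iX)^2\mathbf 1_{\{|Z_i-Z_{i-1}|>v_n\}}.$$
Put $\mathrm{RV}_n=\sum_{1<i<n}(\Delta_iX)^2=O_P(1)$. It remains to prove that
$$\mathrm{RV}_n-J_n\xrightarrow{P}C_1\qquad\text{and}\qquad V_n-\mathrm{RV}_n\xrightarrow{P}0.$$

*Step 2: the first limit.* When $v_n\le1/2$, the difference $\mathrm{RV}_n-J_n$ lies between the sums $\sum_{1<i<n}(\Delta_iX)^2\mathbf 1_{\{|\Delta_iX|\le u\}}$ for $u=v_n/2$ and $u=2v_n$. By (A.8), Proposition A.1 applies to both thresholds, so both sums converge to $C_1$.

*Step 3: the second limit.* We use partitions at dyadic levels, in the manner of Bichteler (1981) and Karandikar (1995). For deterministic $v\in\mathcal D$, select indices as in Section 3.3 with $v$ in place of $v_n$. Let $a(i)$ be the last selected index not exceeding $i-1$, and put
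$$G_i^v=X_{t_{i-1}}-X_{t_{a(i)}},\qquad1<i\le n.$$
Each $Z_j$ is $\mathcal F_{t_j}$-measurable, so $G_i^v$ is $\mathcal F_{t_{i-1}}$-measurable. Also $|G_i^v|\le v+2e_n$. Expanding the squares block by block gives
$$V_n+(G_n^{v_n})^2=\mathrm{RV}_n+2\sum_{1<i<n}G_i^{v_n}\Delta_iX.$$
When $v_n\le1$, we have $|G_i^{v_n}|\le2v_n$. We may then replace each $G_i^v$ by $\bar G_i^v=G_i^v\mathbf 1_{\{|G_i^v|\le2v\}}$.

Write $X=X_0+N+A$, where $A$ has finite variation and $N$ is a locally square-integrable martingale with $N_0=0$. The contribution of $A$ to the last sum is at most $2v_n\mathrm{TV}(A)\to0$. By stopping, assume that $N$ is square-integrable. For $v_0\in\mathcal D$,
$$E\sup_{v\in\mathcal D,\,v\le v_0}\Big|\sum_{1<i<n}\bar G_i^v\Delta_iN\Big|\le\sum_{v\in\mathcal D,\,v\le v_0}2v\|N_1\|_2=4v_0\|N_1\|_2.$$
Since $v_n\le v_0$ w.h.p. and $v_0$ is arbitrary, $V_n-\mathrm{RV}_n\xrightarrow{P}0$. ∎

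## Appendix B: Auxiliary results

**Lemma B.1.** *Let $x$ be càdlàg and let $\delta>0$. For all large $n$,*
$$\max_iw_i(x)\le2\delta,\qquad R_1(x)<\delta,\qquad\max_{i<n}\min\{R_i(x),R_{i+1}(x)\}<\delta.$$

*Proof.* Choose $0=s_0<\dots<s_m=1$ so that the oscillation of $x$ on each $[s_{j-1},s_j)$ is less than $\delta$. For large $n$, the interval $(0,t_1]$ contains no $s_j$, and any two consecutive intervals $(t_{i-1},t_i]$ together contain at most one.

If $(t_{i-1},t_i]$ contains no $s_j$, then $R_i(x)<\delta$. If it contains one, every value of $x$ on $I_i$ is within $\delta$ of $x_{t_{i-1}}$ or of $x_{t_i}$. Hence $R_i(x)\le|\Delta_ix|+2\delta$. ∎

**Lemma B.2.** *Every semimartingale $Y$ satisfies $\sum_iR_i(Y)^2=O_P(1)$. If $Y^c=0$ and $\epsilon_n\ge0$ are random variables with $\epsilon_n\xrightarrow{P}0$, then $\sum_i(R_i(Y)\wedge\epsilon_n)^2\xrightarrow{P}0$.*

*Proof.* Write $Y=Y_0+N+A$, where $A$ has finite variation and $N$ is a local martingale with bounded jumps and $N_0=0$ (Jacod and Shiryaev, 2003, Proposition I.4.17). By stopping, assume that $N$ is square-integrable. Doob's inequality gives $E\sum_iR_i(N)^2\le16EN_1^2$, and $\sum_iR_i(A)\le\mathrm{TV}(A)$. This proves the first claim.

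If $Y^c=0$, then $N$ is purely discontinuous. It is therefore an $L^2$ limit of martingales of finite variation, namely finite sums of compensated jumps (Dellacherie and Meyer, 1982, Chapter VIII). Given $\delta>0$, we can thus choose the decomposition so that $EN_1^2\le\delta$. Then
$$\sum_i(R_i(Y)\wedge\epsilon_n)^2\le2\sum_iR_i(N)^2+2\epsilon_n\mathrm{TV}(A).$$
The first term has mean at most $32\delta$ for every $n$, and the second is $o_P(1)$. ∎

The next lemma says that a continuous martingale cannot produce large increments without producing long wicks.

**Lemma B.3.** *Let $M$ be a continuous local martingale, and let $u_n\ge0$ be any random variables with $u_n\xrightarrow{P}0$. Then*
$$\sum_i(\Delta_iM)^2\mathbf 1_{\{|\Delta_iM|>4u_n\}}\le16\sum_iR_i(M)w_i(M)\mathbf 1_{\{R_i(M)>u_n\}}+o_P(1).$$

*Proof.* We may assume that $M_0=0$ and, by stopping, that $M$ is bounded. Fix a deterministic $v\ge0$. For $t$ in the $i$th bar, put
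$$z_t=M_t-M_{t_{i-1}},\qquad h_t=\max_{[t_{i-1},t]}z,\qquad k_t=(h_t-v)^+.$$
The process $k$ is continuous, starts at $0$, and increases only when $z-v=k$. Integration by parts gives
$$k_{t_i}(z_{t_i}-v)=\int_{I_i}k\,dM+\tfrac12k_{t_i}^2.$$
Since $k(z-v)=k^2-k(h-z)$, we obtain the following instance of the identity of Azéma and Yor (1979):
$$k_{t_i}^2=2k_{t_i}(h_{t_i}-z_{t_i})+2\int_{I_i}k\,dM.$$

If $z_{t_i}\ge0$, then $h_{t_i}-z_{t_i}\le w_i(M)$ and $k_{t_i}\le R_i(M)$. If $z_{t_i}<0$, then $k_{t_i}\le h_{t_i}\le w_i(M)$ and $h_{t_i}-z_{t_i}\le R_i(M)$. In either case $k_{t_i}=0$ unless $R_i(M)>v$. Summing over the bars yields
$$\sum_i\big((H_i(M)-M_{t_{i-1}}-v)^+\big)^2\le2\sum_iR_i(M)w_i(M)\mathbf 1_{\{R_i(M)>v\}}+2S_n(v),\tag{B.1}$$
where $S_n(v)=\int_0^1(h_t-v)^+\,dM_t$.

By dominated convergence, $\|S_n(0)\|_2\to0$. By the Itô isometry, $\|S_n(v)-S_n(0)\|_2\le v\|M_1\|_2$. Hence, for $v_0\in\mathcal D$,
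$$E\sup_{v\in\mathcal D\cup\{0\},\,v\le v_0}|S_n(v)|\le\|S_n(0)\|_2+2v_0\|M_1\|_2.$$

Let $\bar u_n$ be the least element of $\mathcal D\cup\{0\}$ that is at least $u_n$, so that $u_n\le\bar u_n\le2u_n$. The last display shows that $S_n(\bar u_n)\xrightarrow{P}0$. Inequality (B.1) holds simultaneously for the countably many $v\in\mathcal D\cup\{0\}$. We may therefore use it at $v=\bar u_n$, for both $M$ and $-M$.

Finally, if $|\Delta_iM|>4u_n$, then $(\Delta_iM)^2\le4(|\Delta_iM|-\bar u_n)^2$. The last square is at most the $i$th term on the left of (B.1), for $M$ or for $-M$. Adding the two inequalities completes the proof. ∎

Our counterexamples are time changes of one Brownian path, in the spirit of Monroe (1978). Let $B$ be a Brownian motion with its usual filtration $(\mathcal G_s)$.

A *schedule of order $n$* is a sequence of stopping times $0=\tau_0\le\dots\le\tau_n=1$. Its *cells* are the intervals $[\tau_{i-1},\tau_i]$. Its *bars* consist of the values $B_{\tau_i}$ and the extremes of $B$ on the cells. A schedule $\tau'$ of order $\ell n$ *refines* $\tau$ if $\tau'_{\ell i}=\tau_i$ a.s. for all $i$.

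**Lemma B.4.** *For each $k\ge1$, let $\mathcal P_k$ be a set of schedules that contains a refinement of every schedule. Then there are a continuous martingale $X$ with $C_1=1$ and integers $n_k\uparrow\infty$ with the following property: the bars of $X$ on the regular grid of order $n_k$ are a.s. those of a member of $\mathcal P_k$.*

*Proof.* Start from the schedule of order one. At stage $k$, first subdivide each cell $[\alpha,\beta]$ at the times $(\alpha+j/(k+1))\wedge\beta$, $1\le j\le k$. Then pass to a refinement $\tau^{(k)}\in\mathcal P_k$, and call its order $n_k$. All cells of $\tau^{(k)}$ have length at most $1/(k+1)$.

The rule $T(i/n_k)=\tau_i^{(k)}$ consistently defines a nondecreasing function on a dense subset of $[0,1]$. The bound on the cell lengths makes it uniformly continuous. It therefore extends to a continuous nondecreasing family of stopping times $T(t)$, with $T(0)=0$ and $T(1)=1$.

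By optional sampling, $X_t=B_{T(t)}$ and $X_t^2-T(t)$ are continuous $(\mathcal G_{T(t)})$-martingales. Hence $C_1=T(1)=1$. Since $T$ maps $[(i-1)/n_k,i/n_k]$ onto $[\tau^{(k)}_{i-1},\tau^{(k)}_i]$, the bars of $X$ and of $\tau^{(k)}$ coincide. ∎
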